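\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\def\ZZ{{\mathbb Z}}
\def\FF{{\mathbb F}}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\normO{\mathrel{\triangleleft_O}}
\def\C{{\rm C}}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\centerline{A DIRECT PROOF OF WILSON'S THEOREM ON PROFINITE GROUPS}

\centerline{WITH FEW CLASSES OF ELEMENTS OF INFINITE ORDER}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent ABSTRACT. \ A new proof is given of Wilson's theorem that a finitely generated profinite group is finite if its elements of infinite order fall into fewer than $2^{\aleph_0}$ conjugacy classes. His companion theorem on Sylow subgroups is obtained for all primes, including $2$, and without the classification of the finite simple groups.}
\bigskip

\centerline{1.\ INTRODUCTION}
\bigskip

Zelmanov \cite{Z92} showed that finitely generated profinite torsion groups are finite, and Jaikin-Zapirain and Nikolov \cite{JZN} showed that infinite profinite groups have uncountably many conjugacy classes. Wilson \cite{W} brought these themes together in the following theorem, for which we give a simpler proof.

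\begin{description}\item[Theorem A.] \begin{em} A finitely generated profinite group whose elements of infinite order lie in fewer than $2^{\aleph_0}$ conjugacy classes is finite. \end{em}\end{description}

On the way we prove the second theorem of \cite{W}, which was established there for odd $p$.

\begin{description}\item[Theorem B.] \begin{em} Let $p$ be any prime. If the $p$-elements of infinite order in a profinite group $G$ lie in fewer than $2^{\aleph_0}$ conjugacy classes, then every finitely generated $p$-Sylow subgroup of $G$ is finite. \end{em}\end{description}

Theorem A implies the solution of the restricted Burnside problem, so some deep input is to be expected. Apart from textbook material we quote just two results.

\begin{enumerate}
\item[(Z)] (Zelmanov \cite[Theorem 1.1]{Z17}.) Let $L$ be a Lie algebra over a field, with a finite generating set $Y$. If $L$ satisfies a non-zero polynomial identity, and the elements of $Y$ and all their iterated commutators are ad-nilpotent, then $L$ is nilpotent.
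\item[(S)] For each finite set $\pi$ of primes there are only finitely many finite simple $\pi$-groups. This follows from the classification; see \cite[Proposition 3.1]{CM}. It is not needed for Theorem B.
\end{enumerate}

The proof in \cite{W}, the only earlier one known to us, also rests on (Z) and the classification. It draws in addition on five other sources: the analysis in \cite{Wp} of cosets whose $p$-elements are all conjugate, the Wilson--Zelmanov theorem on coset identities \cite{WZ}, Lazard's theory of $p$-adic analytic groups, the structure theory of \cite{W83}, and a result attributed to Herfort \cite{H82}. We need none of these.

There are two main changes. The analysis in \cite{Wp} is replaced by two elementary inequalities (Lemma 2.1). The structure theory is replaced by passing to a just infinite quotient, where it is enough to follow one element for each prime. The ideas that we retain from earlier work are credited where they occur. We do not address Wilson's conjecture about groups that are not finitely generated.

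\bigskip
\centerline{2.\ PRELIMINARIES; COSETS OF FINITE EXPONENT}
\medskip

Subgroups of profinite groups are closed and generation is topological; see \cite{book} for background. The notation $N\normO G$ means that $N$ is open and normal in $G$, and $\pi(G)$ is the set of primes dividing the orders of the finite continuous quotients of $G$. If $G$ is finitely generated, then it has finitely many open subgroups of each index, and they are all finitely generated.

We say that $G$ has {\em few classes} if its elements of infinite order lie in fewer than $2^{\aleph_0}$ conjugacy classes. This property passes to quotients. It also passes to each open subgroup $H$, since a class of $G$ contains at most $|G:H|$ classes of $H$.

Let $\sigma$ be either a single prime or the set of all primes. Each $g\in G$ is uniquely a product of a $\sigma$-element $g_\sigma$ and a $\sigma'$-element commuting with it, and continuous homomorphisms respect this factorization. In particular, if $N\normO G$ and $x$ is a $\sigma$-element, then
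\begin{equation}\label{part}
g_\sigma\in Nx\quad\hbox{for all }g\in Nx.
\end{equation}
We call the set of $\sigma$-elements in such a coset $Nx$ a {\em $\sigma$-cell}. The $\sigma$-cells are compact and form a base for the topology on the set of $\sigma$-elements.

\begin{description}\item[Lemma 2.1.] \begin{em} Let $x$ be a $\sigma$-element of a profinite group $G$ and let $N\normO G$. If all $\sigma$-elements of $Nx$ are conjugate in $G$, then $x$ has order at most $|G:N|$. \end{em}\end{description}

\begin{proof} By (\ref{part}), $g_\sigma$ is conjugate to $x$ for every $g\in Nx$. This property passes to $G/M$ whenever $M\normO G$ and $M\leq N$, so we may take $G$ finite.

Let $c$ be the number of $\sigma'$-elements in $C=\C_G(x)$. Exactly $|G:C|\,c$ elements of $G$ have $\sigma$-part conjugate to $x$, so $|N|\leq|G:C|\,c$. The products $yz$, with $y\in\langle x\rangle$ and $z$ a $\sigma'$-element of $C$, are distinct, so $|\langle x\rangle|\,c\leq|C|$. Hence $|\langle x\rangle|\leq|C|/c\leq|G:N|$.
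\end{proof}

A count like the first of these occurs in \cite[Lemma 3.1]{Wp}; it is the second that makes information about simple groups unnecessary. We now combine the lemma with the binary tree argument of \cite[Proposition 2.1]{W}.

\begin{description}\item[Proposition 2.2.] \begin{em} If the $\sigma$-elements of infinite order in a profinite group $G$ lie in fewer than $2^{\aleph_0}$ conjugacy classes, then every $\sigma$-cell contains a $\sigma$-cell of finite exponent. \end{em}\end{description}

\begin{proof} Suppose that some cell $D$ contains no cell of finite exponent, and let $k\geq1$. Some $x\in D$ has $x^{k!}\neq1$, and by continuity this holds throughout some cell $D'\subseteq D$. Since $D'$ does not have finite exponent, Lemma 2.1 shows that it contains two non-conjugate elements. Conjugacy classes are closed, so these elements remain non-conjugate in some finite quotient. Thus there are cells $D_0,D_1\subseteq D'$ such that no element of $D_0$ is conjugate to an element of $D_1$.

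Start with $k=1$, repeat the construction in $D_0$ and $D_1$ with $k=2$, and so on. We obtain a binary tree of cells, and by compactness the cells along each branch have a common element. These $2^{\aleph_0}$ elements have infinite order and are pairwise non-conjugate, a contradiction.
\end{proof}

\bigskip
\centerline{3.\ PRO-$p$ GROUPS: PROOF OF THEOREM B}
\medskip

The next result is due to Zelmanov (see \cite[Theorem C]{W}). Like him, we deduce it from (Z), but we work inside a graded associative algebra, where finiteness can be read off directly. The identity comes from the linearization familiar in work on the Burnside problem; compare \cite{Z92}, \cite{WZ} and \cite[Section 2.3]{PY}.

\begin{description}\item[Theorem C.] \begin{em} Let $P$ be a finitely generated pro-$p$ group in which the torsion elements are dense. If some coset $Nt$ with $N\normO P$ has finite exponent, then $P$ is finite. \end{em}\end{description}

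\begin{proof} Let $J^k$ be the closed $k$th power of the augmentation ideal of $\FF_p[[P]]$. These ideals are open and intersect in $0$, so the subgroups $P_k=P\cap(1+J^k)$ are open and form a base at $1$. The algebra $A=\bigoplus_{k\geq0}J^k/J^{k+1}$ is generated by its finite component $A_1$. For $k\geq1$, the map $\lambda_k\colon g\mapsto g-1+J^{k+1}$ is a homomorphism $P_k\to A_k$ with kernel $P_{k+1}$. Moreover $\lambda_1$ is onto, and $[\lambda_i(g),\lambda_j(h)]=\lambda_{i+j}([g,h])$. (For these standard facts see \cite[Chapters 7, 11, 12]{DDMS}.)

Let $L$ be the Lie subalgebra of $A$ generated by $A_1$. Each homogeneous $a\in L$ has the form $\lambda_k(g)$, and by density we can choose $g$ of finite order $p^e$. Then $(g-1)^{p^e}=0$, so $a^{p^e}=0$ and $(\ad a)^{p^e}=\ad(a^{p^e})=0$.

Choose a power $q>1$ of $p$ with $g^q=1$ for all $g\in Nt$, and choose $m$ with $P_m\leq N$. For $1\leq i\leq q$ let $a_i=\lambda_{k_i}(g_i)$, where $k_i\geq m$. Put $u_i=g_i-1$ and $u_0=t-1$. Then
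$$\bigl((1+u_1)\cdots(1+u_q)(1+u_0)-1\bigr)^q=0,$$
and this remains true when any of $u_1,\dots,u_q$ are replaced by $0$. By inclusion and exclusion, the terms of the expansion that involve all of $u_1,\dots,u_q$ sum to $0$. Those of length $q$ are the products $u_{\rho(1)}\cdots u_{\rho(q)}$ with $\rho\in{\rm Sym}(q)$, each occurring once, and the longer ones lie in $J^{k_1+\dots+k_q+1}$. Hence
$$\sum_\rho a_{\rho(1)}\cdots a_{\rho(q)}=0.$$
In any associative ring, this sum equals $\sum_I(-1)^{q-|I|}(\sum_{i\in I}a_i)^q$, where $I$ runs over the subsets of $\{1,\dots,q\}$. Since $\ad(a^q)=(\ad a)^q$ for all $a\in A$, the operators $\ad a_i$ satisfy the same relation. Therefore $L$ satisfies the multilinear identity
$$\sum_\rho\,[y,w_{\rho(1)},\dots,w_{\rho(q)}]=0,\qquad\hbox{where } w_i=[x_{i1},\dots,x_{im}].$$
It is non-zero, as the word $yx_{11}\cdots x_{1m}\cdots x_{q1}\cdots x_{qm}$ has coefficient $1$ in its associative expansion.

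By (Z), $L$ is nilpotent, so it has a finite homogeneous basis $b_1,\dots,b_l$. The ordered products $b_1^{e_1}\cdots b_l^{e_l}$ span $A$, and each $b_i$ is nilpotent, so $A$ is finite. Thus $J^k=0$ for large $k$, and $P$ is finite.
\end{proof}

\noindent{\em Proof of Theorem B.} Let $P$ be a finitely generated $p$-Sylow subgroup, let $u\in P$ and let $N\normO G$. By Proposition 2.2, $Nu$ contains a $p$-cell $D$ of finite exponent. By Sylow's theorem in $NP$, we can conjugate $D$ by an element of $N$ so that it meets $P$. Then $D\cap P$ is a non-empty open subset of $Nu\cap P$ of finite exponent. As $u$ and $N$ were arbitrary, Theorem C applies. \hfill\qed

\bigskip
\centerline{4.\ PROOF OF THEOREM A}
\medskip

We first bound the set of primes. For torsion groups this was done by Herfort \cite{H79}. The statement below is \cite[Lemma 4.2]{W}; the remark at the end of the paper explains why we prove it differently. We use Thompson's theorem that a finite group with a fixed-point-free automorphism of prime order is nilpotent \cite[Theorem 10.2.1]{Gor}.

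\begin{description}\item[Lemma 4.1.] \begin{em} If a profinite group $G$ has few classes, then $\pi(G)$ is finite. \end{em}\end{description}

\begin{proof} By Proposition 2.2 there are $N\normO G$, $t\in G$ and $m\geq1$ with $g^m=1$ for all $g\in Nt$. Suppose that $\pi(G)$ is infinite. Choose open normal subgroups $N=N_0>N_1>\cdots$ of $G$ and primes $m<r_1<r_2<\cdots$ with $r_i$ dividing $|N_{i-1}:N_i|$. Passing to a quotient, we may assume that $\bigcap N_i=1$.

We claim that there are $g\in Nt$ and pro-$r_i$ subgroups $R_i\leq N$ such that $R_i\not\leq N_i$ and $R_i$ is normalized by $g,R_1,\dots,R_{i-1}$. By the usual inverse limit argument it suffices to find such $g,R_1,\dots,R_k$ in each finite group $H_k=G/N_k$. For $i=k,\dots,1$ in turn, let $R_i$ be an $r_i$-Sylow subgroup of $H_i\cap(N_{i-1}/N_k)$, and let $H_{i-1}$ be its normalizer in $H_i$. By the Frattini argument, each $H_i$ maps onto $G/N_i$. So $R_i$ has non-trivial image in $G/N_i$, and we can choose $g$ in $H_0$. This proves the claim.

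Put $T_k=\langle R_i\mid i\geq k\rangle$ and $T=T_1$. Then $T_k$ is normalized by $T$ and $g$, we have $\pi(T_k)=\{r_i\mid i\geq k\}$, and $\pi(T/T_k)$ is finite. If $c\in\C_T(g)$ then $c^m=(cg)^m=1$; hence $\C_T(g)=1$. Let $d\geq1$ be least such that $\pi(\C_T(g^d))$ is infinite, so that $1<d\leq m$. Let $p$ be a prime dividing $d$, and put $h=g^{d/p}$. Since $\pi(\C_T(h))$ is finite, $\C_{T_k}(h)=1$ for some $k$.

Now $D=\C_{T_k}(h^p)$ is a pro-$p'$ group with $\pi(D)$ infinite, and $h$ induces on it a fixed-point-free automorphism of order $p$. The action is coprime, so it is also fixed-point-free on the quotients by open $h$-invariant normal subgroups. By Thompson's theorem, $D$ is the Cartesian product of its Sylow subgroups. Thus each infinite subset of $\pi(D)$ equals $\pi(\langle x\rangle)$ for some $x\in D$. This gives $2^{\aleph_0}$ elements of infinite order, no two conjugate in $G$, a contradiction.
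\end{proof}

In the remaining argument, the use of (\ref{norm}) to exclude long orbits on simple factors and on eigenspaces goes back to Hall and Higman \cite{HH}, whose methods were adapted to cosets in \cite{W83}. In place of their theorem on minimal polynomials we use Chevalley's theorem \cite[Chapter I, \S2]{Serre}: over a finite field, $k$ quadratic forms in more than $2k$ variables have a common non-trivial zero.

By a {\em chief factor in $K$}, where $K\normO G$, we mean a minimal normal subgroup $A/B$ of $G/B$, with $B\normO G$ and $A\leq K$.

\medskip
\noindent{\em Proof of Theorem A.} Suppose that $G$ is infinite and finitely generated and has few classes. By Lemma 4.1 and (S), the finite simple $\pi(G)$-groups have bounded order.

\medskip
\noindent{\em Step 1: a just infinite quotient.} Each open subgroup $H$ has only finitely many maximal open normal subgroups. So if $H$ is generated by a chain of normal subgroups of $G$, some member of the chain lies in none of these maximal subgroups, and hence equals $H$. By Zorn's lemma, $G$ has a normal subgroup maximal subject to having infinite index. Factoring it out, we may assume that all non-trivial normal subgroups of $G$ are open. It follows that
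\begin{equation}\label{fit}
G\hbox{ has no non-trivial pronilpotent normal subgroup.}
\end{equation}
Indeed, a non-trivial Sylow subgroup of such a subgroup would be open in $G$, and would be finite by Theorem B applied to itself.

For each $p\in\pi(G)$, Proposition 2.2 gives a $p$-cell of finite exponent that does not contain $1$. Let $t_p$ be an element of largest order $q_p$ in it, so that the cell consists of the $p$-elements of a coset $N_pt_p$. Put $s_p=t_p^{q_p/p}$. Choose $K\normO G$ inside every $N_p$ and inside the normal closure of every $s_p$. Thus
\begin{equation}\label{closure}
\hbox{a normal subgroup of $G$ that contains some $s_p$ contains $K$.}
\end{equation}
When $p$ is understood we write $t,q,s$ for $t_p,q_p,s_p$.

Let $V=A/B$ be a chief factor in $K$, and let $v$ lie in a $t$-invariant $p$-subgroup of $V$. Then $tv$ is a $p$-element of $G/B$, and by (\ref{part}) it lifts to a $p$-element of $N_pt$. Hence
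\begin{equation}\label{norm}
v^{t^{q-1}}\cdots v^tv=(tv)^q=1.
\end{equation}
Note also that, in any action of $\langle t\rangle$, a point moved by $s$ has an orbit of length $q$.

\medskip
\noindent{\em Step 2: non-abelian chief factors.} Let $V$ be a non-abelian chief factor in $K$, and let $p$ divide $|V|$. If $s$ moved a simple direct factor $S$ of $V$, then an element $v\in S$ of order $p$ would violate (\ref{norm}). So by (\ref{closure}), $K$ normalizes every such $S$, and $|K:\C_K(S)|\leq|{\rm Aut}\,S|$ is bounded independently of $V$ and $S$. By finite generation, some $K_1\normO G$ with $K_1\leq K$ centralizes all non-abelian chief factors in $K$. Replacing $K$ by $K_1$, we may assume that all chief factors in $K$ are abelian. Put $n=|G:K|$.

\medskip
\noindent{\em Step 3: abelian chief factors.} Let $V$ be a chief factor in $K$, regarded as a simple $\FF_pG$-module, and let bars denote images in ${\rm GL}(V)$. Let $F$ be the Fitting subgroup of $\bar K$, and let $Z$ be the centre of $F$. Since $V$ is simple, $F$ is a $p'$-group. Since $\bar K$ is soluble, $\C_{\bar K}(F)=Z$. We prove four assertions.

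\smallskip
(a) {\em The element $s$ centralizes every $t$-invariant abelian subgroup $E$ of $F$.}

After extending scalars to an algebraic closure, $V$ is the direct sum of the simultaneous eigenspaces of $E$, and $t$ permutes them. By (\ref{norm}), $1+t+\dots+t^{q-1}$ annihilates $V$, so no orbit has length $q$. Thus $s$ preserves each eigenspace, and so commutes with $E$.

\smallskip
(b) {\em The group $Z$ is central in $\bar K$, contains $F'$, and has rank at most $n$.}

By (a) and (\ref{closure}), $\bar K$ centralizes every characteristic abelian subgroup of $F$, and in particular $Z$. If $F$ had class $c\geq3$, then $\gamma_{c-1}(F)$ would be such a subgroup and would not be central; so $F'\leq Z$. Finally, $V$ is the sum of $n$ translates of a simple $K$-submodule, and by Schur's lemma $Z$ acts on each as a cyclic group.

\smallskip
(c) {\em Either $K'$ centralizes $V$, or $\dim V\leq4n\dim[V,s_r]$ for every $r\in\pi(G)$.}

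Put $y=\bar s_r$. If $y$ centralizes $F$, then so does $\bar K$ by (\ref{closure}), and $\bar K=Z$ is abelian. Otherwise, as $F'\leq Z$, some commutator $[y,e]$ or $[y,e,f]$ with $e,f\in F$ is a non-trivial element $z$ of $Z$. It is a product of at most four conjugates of $y^{\pm1}$, so $\dim[V,z]\leq4\dim[V,y]$. But $[V,z]$ is a non-zero $K$-submodule, so $n$ of its translates span $V$.

\smallskip
(d) {\em Every chief factor $W$ of $\bar G$ between $Z$ and $F$ has $\dim[W,s]\leq2nq$.}

Let $W$ be an $r$-group, and put $U=\{u\in F/Z\mid u^r=1\}$. Power maps embed the layers $\Omega_{i+1}/\Omega_i$ of the $r$-Sylow subgroup of the abelian group $F/Z$ in $U$. Hence $W$ is $G$-isomorphic to a section of $U$, and it suffices to bound $\dim[U,s]$.

By (b), commutation induces a bilinear map from $U\times U$ to $\{z\in Z\mid z^r=1\}$, an $\FF_r$-space of dimension at most $n$. So the conditions
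$$[u,u^{t^i}]=1\qquad(0<i<q)$$
amount to the vanishing of fewer than $nq$ quadratic forms on $U$. If $\dim[U,s]>2nq$, then Chevalley's theorem gives a non-trivial solution $u=Ze$ in a complement to $\C_U(s)$. The conjugates of $e$ under $\langle t\rangle$ then generate an abelian group that $s$ does not centralize, contrary to (a).

\medskip
\noindent{\em Step 4: conclusion.} Each factor $W$ in (d) is itself $G$-isomorphic to a chief factor in $K$. Applying (c) to $W$, we see that either $K'$ centralizes $W$ or $\dim W\leq8n^2q_p$. In the second case $|G:\C_G(W)|$ is bounded independently of $V$ and $W$, because $\pi(G)$ is finite. By (\ref{fit}), $K'$ is non-trivial and so open. Hence some $H\normO G$ with $H\leq K'$ centralizes all these factors $W$, for all $V$.

For each $V$, the group $\bar H$ acts trivially on $Z$ and on the factors of a normal series from $Z$ to $F$. So some term of its lower central series lies in $\C_{\bar K}(F)=Z$, which is central in $\bar K$. Thus $H/\C_H(V)\cong\bar H$ is nilpotent.

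The normal subgroup $\bigcap_V\C_H(V)$ of $G$ centralizes all chief factors in $K$, so it is pronilpotent, and it is trivial by (\ref{fit}). Therefore $H$ embeds in a product of finite nilpotent groups and is itself pronilpotent. This contradicts (\ref{fit}). \hfill\qed

\bigskip
\noindent{\em Remark} (not needed for the proofs). In \cite{W}, Lemma 4.1 above is deduced from the assertion, attributed to \cite{H82}, that whenever $\pi(G)$ is infinite, so is $\pi(\langle x\rangle)$ for some $x\in G$. In the generality quoted there the assertion fails, as the following example shows.

On $\ZZ_p^d$ define $\chi_k(y)=\sum_ip^{k(i-1)}y_i\bmod p^{kd}$. If $y\neq0$, then its first non-zero coordinate shows that $\chi_k(y)\neq0$ for all large $k$. Take distinct primes $p_1,p_2,\dots$ and let $G_1=P_1=\ZZ_{p_1}$. We construct groups $G_k=P_k\rtimes G_{k-1}$, where $P_k=\ZZ_{p_k}^{d_k}$ and $G_{k-1}$ acts through a finite quotient. Given $G_{k-1}$, choose $c$ so large that the subgroups $p_j^cP_j$ with $j<k$ are normal in it. Their direct product $B$ is open. The maps $p_j^cy\mapsto\chi_k(y)$ combine to map $B$ onto a finite cyclic group, which we identify with a group $\langle\zeta\rangle$ of roots of unity. Let $P_k$ be the $G_{k-1}$-module induced from the $B$-module $\ZZ_{p_k}\otimes\ZZ[\zeta]$.

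Fix a non-trivial $y\in P_j$. The conjugates of $p_j^cy$ in $G_{k-1}$ are the elements $p_j^cy'$ with $y'$ in the finite set $y^{G_j}$. So for large $k$, the element $p_j^cy$ acts on each summand of the induced module as a root of unity other than $1$, and $\C_{P_k}(y)$ is trivial. The groups $P_j$ are Sylow subgroups of $G=\varprojlim G_k$. Hence $\pi(G)$ is infinite, while $\pi(\langle x\rangle)$ is finite for every $x\in G$.

\end{document}
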